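\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}

\DeclareMathOperator\ad{ad}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\mm{\mathfrak{m}}
\newcommand\al{\alpha}
\newcommand\bt{\beta}
\newcommand\dl{\delta}
\newcommand\ep{\varepsilon}
\newcommand\kp{\kappa}
\newcommand\lm{\lambda}
\newcommand\sg{\sigma}
\newcommand\sh[1]{(\mathrm{#1})}
\newcommand\gap{\medskip\noindent}
\allowdisplaybreaks

\begin{document}

\title{The covers of the Norton-Sakuma algebras, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rehren determined the largest families of axial algebras that deform the
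dihedral subalgebras of the Griess algebra as the eigenvalues
$\frac14,\frac1{32}$ vary, and showed that they carry an associating form and
have the $6$-transposition property. We give a short proof of this theorem that
needs no computer and no classification result. Rigidity of idempotents shows
that a deformation has the same number of axes as the algebra it deforms, and two
identities then determine its parameters. The same identities give the bound $8$
on the dimension. We assume no symmetry between the two generators.
\end{abstract}

Each $\sh{2A}$-involution of the Monster determines an idempotent, its
{\em axis}, in the Griess algebra. Norton \cite{norton} described the nine types
of subalgebra generated by two axes. Sakuma \cite{sakuma}, using the involutions
of Miyamoto \cite{miyamoto}, met the same list in vertex algebras, and it was later
recovered from the axioms of Majorana algebras \cite{ipss} and of axial algebras
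\cite{hrs}. The main axiom is that the eigenspaces of an axis multiply as in
Table~\ref{tbl-fusion}, with $(\al,\bt)=(\frac14,\frac1{32})$.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c||c|c|c|c|}
\hline
$\star$ & $1$ & $0$ & $\al$ & $\bt$\\ \hline\hline
$1$ & $\{1\}$ & $\emptyset$ & $\{\al\}$ & $\{\bt\}$\\ \hline
$0$ & & $\{0\}$ & $\{\al\}$ & $\{\bt\}$\\ \hline
$\al$ & & & $\{1,0\}$ & $\{\bt\}$\\ \hline
$\bt$ & & & & $\{1,0,\al\}$\\ \hline
\end{tabular}
\caption{The fusion rules $\Phi(\al,\bt)$}
\label{tbl-fusion}
\end{table}

Rehren \cite{rehren} let $\al$ and $\bt$ vary, and asked for the largest algebra
specialising to a given Norton-Sakuma algebra: its {\em cover}. His proof computes
a general multiplication table on eight elements, factorises the polynomials that
obstruct the fusion rules, and verifies the resulting algebras and their forms in
GAP.

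Later work has gone towards classification. Franchi, Mainardis and Shpectorov
\cite{fms} simplified and extended Rehren's bound on the dimension; their
applications of it solve polynomial systems by computer. Yabe \cite{yabe} classified the
algebras with an automorphism interchanging the generators, apart from cases
completed by Franchi, Mainardis and McInroy, and the non-symmetric case has now
been settled too; see \cite{gs} for an account. McInroy and Mir \cite{mm} describe
the resulting families and their ideals, with the help of {\sc Magma}.

In this text we reach the covers directly. If a Norton-Sakuma algebra has $n$
axes $a_0,\dotsc,a_{n-1}$, then in a deformation of it $a_0$ and $a_n$ are
idempotents close to one another. Since $\frac12$ is not an eigenvalue, they must
be equal. After this, the parameters are found by comparing the coefficients of
axes around an $n$-gon, and the general multiplication table is never needed.

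\gap
The paper is arranged as follows. Section~\ref{sec-prep} contains the
definitions. There we call a ring {\em admissible} if $2$ and the differences
between $1,0,\al,\bt$ are invertible, and {\em regular} if $\al-2\bt$ and
$\al-4\bt$ are invertible as well. An algebra generated by two axes is
{\em dihedral}. In Section~\ref{sec-mt} we prove two identities and deduce
Rehren's bound.

\begin{theorem}[Rehren]
\label{thm-eight}
A dihedral algebra over a regular ring is spanned by eight elements.
\end{theorem}

Section~\ref{sec-covers} defines covers and gives the rigidity argument.
Sections~\ref{sec-3A} to~\ref{sec-6A} find the five covers, and
Section~\ref{sec-form} treats all their forms and quotients together. The outcome
is the main theorem of \cite{rehren}. In it, $\lm_k$ is the coefficient of the
projection of $a_k$ onto $a_0$.

\begin{theorem}[Rehren]
\label{thm-main}
For each row of Table~\ref{tbl-covers} the following hold.
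\begin{enumerate}
\item Over any admissible ring satisfying the stated conditions on $\al,\bt$,
there is a dihedral algebra $M$, free of the stated dimension, with the stated
$\lm_k$.
\item $M$ is the cover of the Norton-Sakuma algebra $\sh{nX}$ of the same name.
\item $M$ is Frobenius. Over a field of characteristic $0$, it has a nonzero
proper quotient if and only if its form is degenerate, and this happens exactly in
the cases of the last column.
\item If two axes of any algebra generate $M$, the product $\rho$ of their
Miyamoto involutions satisfies $\rho^n=1$ on the whole algebra. In particular
$\rho$ has order at most $6$.
\end{enumerate}
\end{theorem}

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c||c|c|l|l|}
\hline
Alg. & $n$ & dim. & Parameters & Quotients\\ \hline\hline
$(\mathrm{3A}_{\al,\bt})$ & $3$ & $4$ &
$1-2\al$ invertible, & $\lm_1=1$,\quad $\bt=3\al-1$,\\
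& & & $\lm_1=\frac{3\al^2+3\al\bt-\al-2\bt}{4(2\al-1)}$ &
or $3\al^2+3\al\bt=\bt+1$\\ \hline
$(\mathrm{4A}_\bt)$ & $4$ & $5$ &
$\al=\frac14$,\quad $\lm_1=\bt$,\quad $\lm_2=0$ & $\bt=\frac12$\\ \hline
$(\mathrm{4B}_\al)$ & $4$ & $5$ &
$\bt=\frac{\al^2}2$,\quad $\lm_1=\frac{\al^2}4$,\quad $\lm_2=\frac\al2$ &
$\al=-1$\\ \hline
$(\mathrm{5A}_\al)$ & $5$ & $6$ &
$\bt=\frac{5\al-1}8$,\quad $\lm_1=\lm_2=\frac{3(5\al-1)}{32}$ &
$\al=\frac73$\\ \hline
$(\mathrm{6A}_\al)$ & $6$ & $8$ &
$1-2\al,\,1-3\al,\,2-5\al$ invertible,\ $\bt=\frac{\al^2}{4(1-2\al)}$, &
$\al=\frac23,\ \frac47,\ \frac{1\pm\sqrt{97}}{24}$,\\
& & & $\lm_1=\frac{\al^2(2-3\al)}{16(1-2\al)^2}$,\quad
$\lm_2=\frac{\al(21\al^2-18\al+4)}{16(1-2\al)^2}$ & or $-2\pm\sqrt6$\\ \hline
\end{tabular}
\caption{The five covers}
\label{tbl-covers}
\end{table}

The only pair $(\al,\bt)$ common to all rows is $(\frac14,\frac1{32})$.
Our statement differs from Rehren's in two ways. First, he assumes that
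$\lm_1,\lm_2$ are unchanged when the generators are interchanged, and for
$\sh{3A}$ he obtains only a weak cover. We need neither restriction, although in
view of the classification it is the proof that we put forward as new. Second, we
correct the last column. For $\sh{6A}$, the table of \cite{rehren} has $\frac32$
for $\frac23$ and omits $-2\pm\sqrt6$; our values are roots of the Gram
determinant printed there. For $\sh{5A}$ it also lists $\al=-\frac13$, where
$\al=\bt$.

Several ingredients are borrowed. The invariant elements $s_{ij}$, and the
comparison of two expressions for $s_{01}^2$, go back to
\cite{sakuma,ipss,hrs,rehren}. Linear relations among the axes, and basis elements
acting as scalars, are used throughout \cite{yabe}, from which we take the tables
for $\sh{3A}$ and $\sh{4A}$. Our other bases follow those of
\cite{ipss,ms,mm}. The link between ideals and the radical is that of \cite{kms}.
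From the literature on axial algebras, the proof itself assumes only the facts
(N1)--(N3) of Section~\ref{sec-covers}, which are read from the tables defining the
Norton-Sakuma algebras.

\section{Axial theory}
\label{sec-prep}

Rings are commutative and associative with $1$, and contain chosen elements
$\al,\bt$. Algebras are commutative and need not be associative. We put
\[
\dl=\al-\bt,\qquad \ep=\al-2\bt,\qquad \theta=\al-4\bt,
\qquad\text{so that}\quad \ep^2-\al\bt=\dl\theta.
\]
Our ring $R$ is always {\em admissible}, meaning that $2,\al,\bt,1-\al,1-\bt,\dl$
are invertible. It is {\em regular} if $\ep$ and $\theta$ are invertible too. Angle
brackets denote linear span.

\begin{definition}
An idempotent $a$ of an $R$-algebra $A$ is an {\em axis} if $A$ is the sum of the
eigenspaces $A_1,A_0,A_\al,A_\bt$ of $\ad(a)\colon u\mapsto au$, these multiply
according to Table~\ref{tbl-fusion}, and $A_1$ is free with basis $a$. We write
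$\lm^a(u)a$ for the component of $u$ in $A_1$. An algebra is {\em Frobenius} if it
has a nonzero symmetric bilinear form with $(uv,w)=(u,vw)$.
\end{definition}

Let $A^+=A_1\oplus A_0\oplus A_\al$, and let $D$ be $\al$ times the projection
onto $A_\al$. Thus $D^2=\al D$, and $Du=au-\lm^a(u)a$ for $u\in A^+$. The fusion
rules provide two automorphisms \cite{miyamoto}. One is the {\em Miyamoto involution}
$\tau(a)$ of $A$, which is $1$ on $A^+$ and $-1$ on $A_\bt$. The other is the
automorphism $\sg=1-\frac2\al D$ of the subalgebra $A^+$. These maps, like the
projections onto the eigenspaces, are polynomials in $\ad(a)$.

Two axes $a_0,a_1$ extend to a sequence of axes $(a_i)_{i\in\ZZ}$ such that
$\tau_i=\tau(a_i)$ maps $a_j$ to $a_{2i-j}$. Let $V$ be their span, $T$ the group
generated by $\tau_0,\tau_1$, and $\rho=\tau_0\tau_1$. Whatever we prove for
$a_0,a_1$ applies also to $a_i,a_{i+k}$, with the sequence $(a_{i+jk})_j$. A prime
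marks the result of interchanging $a_0$ and $a_1$ in a definition.

\begin{lemma}
\label{lem-order}
If $a_n=a_0$, then $\rho^n=1$ on $A$.
\end{lemma}
\begin{proof}
Since $\tau_{i+1}=\tau_i\tau_{i-1}\tau_i$, induction gives $\tau_n=\tau_0\rho^n$.
\end{proof}

Set $s_{ij}=a_ia_j-\bt(a_i+a_j)$; in particular $s_{ii}=(1-2\bt)a_i$. This
element has no $\bt$-component for $a_i$ or for $a_j$, so $\tau_i$ and $\tau_j$
fix it. Consequently
\begin{equation}
\label{eq-period}
s_{j,j-k}=s_{j,j+k},\quad\text{and this has period $k$ as a function of $j$}.
\end{equation}
So $T$ fixes each of $s=s_{01}$, $s_2=s_{02}$ and $s_2'=s_{-1,1}$. Let $W$ be
their span.

From now on $a=a_0$, and $A^+,D,\sg$ and all eigenspaces refer to $a$. Put
$V^+=V\cap A^+$ and
\[
b_k=\tfrac12(a_k+a_{-k}),\qquad \lm_k=\lm^a(a_k),\qquad \mu_k=\lm_k-\bt,\qquad
x_k=Db_k=Da_{\pm k}.
\]
We omit the subscript $k=1$. As $ab_k=s_{0k}+\bt(a+b_k)=x_k+\lm_ka$, we have
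\begin{equation}
\label{eq-x}
x_k=s_{0k}+\bt b_k-\mu_ka.
\end{equation}
Applying $D$ and $\ad(a)$ gives
\begin{equation}
\label{eq-as}
Ds_{0k}=\dl x_k,\qquad
as_{0k}=\dl(s_{0k}+\bt b_k)+\bigl((1-\al)\mu_k-\bt^2\bigr)a.
\end{equation}
Since $x_k=\frac\al2(b_k-\sg b_k)$, equation \eqref{eq-x} also shows that
\begin{equation}
\label{eq-sigma}
s_{0k}\in V^++\sg V^+.
\end{equation}
This observation spares us from calculating most products. Here is a first
instance.

\begin{lemma}
\label{lem-match}
Let $M,A$ be dihedral $R$-algebras with the same values $\lm^{a_i}(a_j)$. Suppose
that $M=V+\la s_{ij}\mid j\in\ZZ\ra$ for each $i$. Then a linear map
$f\colon M\to A$ with $f(a_i)=a_i$ and $f(s_{ij})=s_{ij}$ for all $i,j$ is a
surjective homomorphism.
\end{lemma}
\begin{proof}
By \eqref{eq-as}, $f$ commutes with every $\ad(a_i)$. So it respects products
with a factor in $V$, and commutes with $\sg$. Hence it respects the products
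$(\sg u)(\sg v)=\sg(uv)$ for $u,v\in V^+$. Now $M=V+\sg V^+$ by \eqref{eq-sigma},
and the image of $f$ contains the generators of $A$.
\end{proof}

\section{Two identities and the spanning set}
\label{sec-mt}

In this section $R$ is regular and $a_0,a_1$ are any two axes. Define
\[
h=h(\mu,\mu')=h_0-4\al\mu+4(1-\al)\mu',\qquad\text{where }
h_0=\ep(4\al-2\bt-1).
\]

\begin{lemma}
\label{lem-two}
We have
\begin{align}
\ep D(s_2-s_2')&=\dl\theta x_2-hx, \label{eq-one}\\
2\dl(s_2-s_2')&=g-g'+(K-K')s, \label{eq-two}
\end{align}
where $g=\dl\theta b_2+Bb+Ca$ is fixed by $T$, the coefficients $B,C,K$ lie in
$R$, and $K=K'$ if $\mu=\mu'$.
\end{lemma}
\begin{proof}
By \eqref{eq-x}, $bx=\bt b^2+v$ with $v=bs-\mu ab$. Averaging \eqref{eq-as} for
$a_1s$ and $a_{-1}s$, we find
\begin{align*}
v&=\dl s+\tfrac12\bt\dl(a+b_2)+\bigl((1-\al)\mu'-\bt^2\bigr)b-\mu(x+\lm a),\\
Dv&=\bigl(\al\ep-\al\mu+(1-\al)\mu'\bigr)x+\tfrac12\bt\dl x_2.
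\end{align*}
The equation $\sg(b^2)=(\sg b)^2$ says that $x^2=\al bx-\frac\al2D(b^2)$. As
$D(x^2)=0$, it follows that $\al D(b^2)=2D(bx)$, that is, $\ep D(b^2)=2Dv$. Since
\begin{equation}
\label{eq-bb}
2b^2=s_2'+(1+2\bt)b,
\end{equation}
this reads $\ep Ds_2'=hx+2\bt\dl x_2$. With $Ds_2=\dl x_2$ we obtain
\eqref{eq-one}.

Next, square $s=x-\bt b+\mu a$ and substitute for $x^2$ and $bx$:
\begin{equation}
\label{eq-ss}
s^2=\bt\dl b^2+\ep v-\frac\al\ep Dv+2\dl\mu x+\mu(\mu-2\bt\lm)a.
\end{equation}
By \eqref{eq-x} and \eqref{eq-bb} this has the form
\[
\frac{2\ep}{\bt\dl}s^2=\ep s_2'-\al s_2+Ks+(\ep^2-\al\bt)b_2+Bb+Ca,
\]
where $K$ depends only on $\al,\bt,\mu,\mu'$. The last three terms make up $g$,
which is fixed by $T$ because all the other terms are. Subtracting the primed
equation gives \eqref{eq-two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-eight}]
Let $N=\la a_{-2},\dotsc,a_2\ra+W$. In \eqref{eq-two} both $a_{-2}$ and $a_3$ have
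invertible coefficients, so $N=\la a_{-1},\dotsc,a_3\ra+W$ as well. Thus $N$ is stable
under $\tau_0$ and $\tau_1$, and $N=V+W$. By \eqref{eq-as} and \eqref{eq-one},
$DW\subseteq N$, and so $aN\subseteq N$. By symmetry $a_1N\subseteq N$, whence
$VN\subseteq N$.

In particular $\sg$ preserves $N\cap A^+$. For $u\in V^+$ and $w\in W$ we
therefore have $(\sg u)w=\sg(u\,\sg w)\in N$. By \eqref{eq-sigma}, $sW$ and $s_2W$
lie in $N$, and by symmetry so does $s_2'W$. Hence $N$ is a subalgebra.
\end{proof}

The values of $B$ and $C$ are needed only once, in a numerical case.

\begin{lemma}
\label{lem-1A}
Let $R=\QQ$ and $(\al,\bt)=(\frac14,\frac1{32})$. If $\lm^{a_i}(a_j)=1$ for all
$i,j$, then $a_0=a_1$.
\end{lemma}
\begin{proof}
Modulo $W$ we have $32x\equiv b-31a$, $32x_2\equiv b_2-31a$, $32b^2\equiv17b$, and
\[
2^{11}v\equiv7b_2+1424b-55a,\qquad 2^{16}Dv\equiv7b_2+1088b-33945a.
\]
Then \eqref{eq-ss} gives $2^{16}s^2\equiv\frac{98}3(b_2+251b+2313a)$. So the
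bracket is fixed by $T$, and the same holds with any $a_j$ as centre. Comparing it
with its image under $\tau_{j+1}$,
\begin{equation}
\label{eq-rec}
a_{j+4}-a_{j-2}+251(a_{j+3}-a_{j-1})+4625(a_{j+2}-a_j)=0.
\end{equation}
Apply $\ad(a_j)-\bt$, which sends $a_k$ to $s_{jk}+\bt a_j$:
\[
4625(1-2\bt)a_j=s_{j,j+4}+251(s_{j,j+3}-s)+4624s_{j,j+2}.
\]
By \eqref{eq-period}, the sequence $(a_j)$ has period $12$. The characteristic
polynomial of \eqref{eq-rec} is
\[
(t^2-1)(t^4+251t^3+4626t^2+251t+1),
\]
and the quartic has no root of modulus $1$, since its middle term dominates. Its
greatest common divisor with $t^{12}-1$ is therefore $1$, and $(a_j)$ has period $2$.

Over any regular ring, period $2$ means that $b=a_1$, $x_2=0$ and
$s_2-s_2'=(1-2\bt)(a-b)$. Then \eqref{eq-one} becomes
\begin{equation}
\label{eq-2}
\bigl(h-\ep(1-2\bt)\bigr)x=0,\qquad\text{where }\
h-\ep(1-2\bt)=2(1-2\al)(2\lm-\al)\ \text{ if }\mu=\mu'.
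\end{equation}
In our case this forces $x=0$, that is, $a_0a_1=a_0$. Likewise $a_0a_1=a_1$.
\end{proof}

\section{Rigidity and covers}
\label{sec-covers}

Let $\sh{nX}$ be one of the Norton-Sakuma algebras
$\sh{3A},\sh{4A},\sh{4B},\sh{5A},\sh{6A}$ over $\QQ$. Their dimensions are
$4,5,5,6,8$, and their tables \cite[Table 3]{ipss} show the following.
\begin{itemize}
\item[(N1)] The $a_i$ and $a_ia_j$ span $\sh{nX}$, and there is a nondegenerate
associating form with $(a_i,a_i)=1$.
\item[(N2)] We have $a_{i+n}=a_i$, and $a_0,\dotsc,a_{n-1}$ are linearly
independent. The product of two distinct $a_i$ lies outside $V$, except that
$a_ia_{i+2}=0$ in $\sh{4A}$.
\item[(N3)] In $\sh{4B}$ and $\sh{6A}$, the element
$a_i+a_{i+n/2}-8a_ia_{i+n/2}$ is an axis and does not depend on $i$.
\end{itemize}

\begin{definition}
A {\em weak cover} of $\sh{nX}$ is a torsion-free dihedral algebra $A$ over a
regular domain $R\supseteq\QQ$, with a ring homomorphism $R\to\QQ$ sending
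$\al,\bt$ to $\frac14,\frac1{32}$ and a compatible algebra homomorphism
$A\to\sh{nX}$ preserving $a_0$ and $a_1$. It is the {\em cover} if every weak cover
is obtained from it by a change of scalars.
\end{definition}

Rehren regards weak covers as quotients of a universal algebra, and defines the
cover by intersecting their ideals. A cover in our sense has the least of these
ideals, so it is the cover in his sense too. Its ring will be the universal regular
$\QQ$-algebra $\Lambda$ with the conditions of Table~\ref{tbl-covers}, a
localisation of $\QQ[\al,\bt]$, $\QQ[\bt]$ or $\QQ[\al]$.

Fix a weak cover $A$, and let $\mm$ be the kernel of $R\to\QQ$. Both $R$ and $A$
embed in their localisations at $\mm$. While deriving equations in them,
{\em we may therefore assume that $R$ is local}, so that any scalar with nonzero
image in $\QQ$ is invertible. Put $\bar A=A/\mm A$. This is a dihedral
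$\QQ$-algebra mapping onto $\sh{nX}$, though at this stage it might be larger.

\begin{lemma}
\label{lem-indep}
Elements of $A$ with linearly independent images in $\sh{nX}$ are linearly
independent over $R$.
\end{lemma}
\begin{proof}
The linear forms $u\mapsto\lm^{a_i}(a_ju)$ on $A$ specialise to the forms
$(a_ia_j,\,\cdot\,)$, which span the dual of $\sh{nX}$ by (N1). So the matrix of
their values on the given elements has an invertible maximal minor.
\end{proof}

Together with (N2), this lets us compare coefficients of $a_0,\dotsc,a_{n-1}$,
and cancel $x_k$ for $0<k<n$, apart from $x_2$ when $\sh{nX}=\sh{4A}$. The next
lemma is the familiar uniqueness argument from Hensel's lemma.

\begin{lemma}
\label{lem-rigid}
Let $e_1,e_2\in A$ be idempotents with the same image $\bar e$ in $\bar A$. If
$\frac12$ is not an eigenvalue of $\ad(\bar e)$, then $e_1=e_2$.
\end{lemma}
\begin{proof}
The map $\ad(e_1+e_2)-1$ kills $e_1-e_2$, and induces $2\ad(\bar e)-1$ on
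$\bar A$. By Theorem~\ref{thm-eight}, $A$ is a finitely generated module. So the
map is surjective by Nakayama's lemma, and a surjective endomorphism of a finitely
generated module is injective \cite[Theorem 2.4]{matsumura}.
\end{proof}

\begin{lemma}
\label{lem-n}
In $A$ we have $a_{i+n}=a_i$ for all $i$.
\end{lemma}
\begin{proof}
The values $\lm^{a_i}(a_j)$ are the same in $\bar A$ as in $\sh{nX}$, so they
equal $1$ when $i\equiv j\pmod n$. By Lemma~\ref{lem-1A}, $a_i$ and $a_{i+n}$ have
the same image in $\bar A$. Now apply Lemma~\ref{lem-rigid}.
\end{proof}

We write $\Sigma=a_0+\dotsb+a_{n-1}$. If $n$ is odd, then some $\tau_i$
interchanges $a_0$ and $a_1$, so that $\mu_k=\mu_k'$ and $s_2=s_2'$. If $n$ is
even, we can describe the product of opposite axes.

\begin{lemma}
\label{lem-opp}
If $\sh{nX}=\sh{4A}$, then $a_ia_{i+2}=0$ in $A$. If $\sh{nX}$ is $\sh{4B}$ or
$\sh{6A}$ and $n=2k$, then $\lm^{a_i}(a_{i+k})=\frac\al2$, and
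$c_i=a_i+a_{i+k}-\frac2\al a_ia_{i+k}$ is an idempotent.
\end{lemma}
\begin{proof}
Apply \eqref{eq-2} to a pair of opposite axes, in both orders; here
$\lm,\mu,\mu',x$ refer to this pair. For $\sh{4A}$ the coefficient specialises to
$-\frac14$. So $x=0$, and the product of the two axes is a multiple of each of them,
hence zero. Otherwise we can cancel $x$, and $h(\mu,\mu')=\ep(1-2\bt)=h(\mu',\mu)$.
The outer terms differ by $4(\mu'-\mu)$, so $\mu=\mu'$ and then $\lm=\frac\al2$.
Finally $c_0=\sg a_k$, and similarly for the other $c_i$.
\end{proof}

\gap
Each cover is now found in two steps. The first derives the parameters of $A$
and expressions for all the $s_{ij}$. The second uses these expressions to define
an algebra $M$, free on idempotents $a_i$, $i\in\ZZ/n$, and one or two further
elements, and checks that the $a_i$ are axes.

These steps suffice. Lemma~\ref{lem-match} gives a surjection
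$M\otimes_\Lambda R\to A$. It is injective by Lemma~\ref{lem-indep}, because the rank of $M$
is the dimension of $\sh{nX}$. The case $A=\sh{nX}$ shows that $M$ is itself a weak cover, so $M$
is the cover.

Three remarks shorten the second step, which takes place over an admissible ring.
\begin{itemize}
\item The group $G$ of maps $i\mapsto k\pm i$ will act on $M$ by automorphisms
fixing the further basis elements, and $s_{0k}=s_{0,-k}$. So $a$ acts as $\bt$ on
the elements $a_k-a_{-k}$, which span the $-1$-eigenspace of $i\mapsto-i$. It is
then enough to show that $a$ is an axis, with eigenvalues $1,0,\al$, of the fixed
subalgebra $M^+$. The reflection is then $\tau_0$, and $a_0,a_1$ generate $M$. The
value of $\lm_k$ in $M$ is confirmed when the right side of \eqref{eq-x} is seen to
lie in $M_\al$.
\item Each $M$ has an element $q$ with $\ad(q)$ equal to a scalar $\pi$. Then
$q-\pi a\in M_0$, and all products with $a$ or $q-\pi a$ obey the fusion rules.
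\item The algebra $(\mathrm{3C}_\al)$ has a basis of idempotents $e_1,e_2,e_3$ with
$e_ie_j=\frac\al2(e_i+e_j-e_k)$ for $\{i,j,k\}=\{1,2,3\}$. Their sum acts as
$1+\al$, and $e_1(e_2-e_3)=\al(e_2-e_3)$. Since interchanging $e_2,e_3$ is an
automorphism, $e_1$ is an axis.
\end{itemize}

\section{The cover of $\sh{3A}$}
\label{sec-3A}

Here $s=s_2=s_2'$, $x_2=x$ and $\mu=\mu'$. So \eqref{eq-one} gives
\begin{equation}
\label{eq-3A}
0=h-\dl\theta=4(1-2\al)\mu+3\al^2-5\al\bt-\al+2\bt.
\end{equation}
Equivalently, $(1-2\al)(3\al+3\bt-8\lm)=\dl$. Thus $1-2\al$ is invertible even
before localising, and $\lm$ is as in Table~\ref{tbl-covers}.

\begin{theorem}
\label{thm-3A}
Let $\mu$ be given by \eqref{eq-3A}. The algebra $(\mathrm{3A}_{\al,\bt})$ with
basis $a_0,a_1,a_2,q$ and
\begin{equation}
\label{eq-q}
s_{i,i+1}=q+\tfrac12\dl\Sigma,\qquad \ad(q)=\pi=(1-\al)\mu-\al\bt-\tfrac12\dl
\end{equation}
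is dihedral, and is the cover of $\sh{3A}$.
\end{theorem}
\begin{proof}
We have $a\Sigma=(1+2\bt)a+2(s+\bt b)$. So $as$ is as in \eqref{eq-as}, which says
that $x=s+\bt b-\mu a$ lies in $M_\al$. Also $x=\al b+e$ with
$e=q+(\frac12\dl-\mu)a$. Hence $a,q-\pi a,x$ is a basis of $M^+$, and it remains to
show that $x^2\in\la a,q\ra$. Modulo $\la a,q\ra$, equation \eqref{eq-bb} gives
$2b^2\equiv(1+\al+\bt)b$. Squaring $\al b=x-e$, we get
\[
2x^2\equiv2\al^2b^2+4ex\equiv
\bigl(\al(1+\al+\bt)+4\pi+2\al\dl-4\al\mu\bigr)x.
\]
The coefficient is the right side of \eqref{eq-3A}.
\end{proof}

\section{The covers of $\sh{4A},\sh{4B}$}
\label{sec-4X}

First let $A$ be a weak cover of $\sh{4A}$, so that $a_ia_{i+2}=0$. The element
$u=s+\bt b=x+\mu a_0$ is fixed by $\tau_1$, and $a_0u=\al u+(1-\al)\mu a_0$.
Applying $\tau_1$,
\[
a_2x=a_2u=\al x+\al\mu a_0+(1-\al)\mu a_2.
\]
But $a_2\in A_0$, so $a_2x\in A_\al$ and $\mu=0$. Likewise $\mu'=0$. Now $x_2=0$,
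$Ds_2=0$ and $s_2'=-2\bt b$, so \eqref{eq-one} gives $2\bt\ep=-h_0$. That is,
$\al=\frac14$.

\begin{theorem}
\label{thm-4A}
Let $\al=\frac14$ and $\mu=0$. The algebra $(\mathrm{4A}_\bt)$ with basis
$a_0,\dotsc,a_3,q$, defined by \eqref{eq-q} and $a_ia_{i+2}=0$, is dihedral, and is
the cover of $\sh{4A}$.
\end{theorem}
\begin{proof}
As in Theorem~\ref{thm-3A}, $x=s+\bt b$ lies in $M_\al$. The reflection
$i\mapsto2-i$ fixes $x$, so $a_2x=\al x$ too. Now $x=\al b+e$ with
$e=q+\frac12\dl(a_0+a_2)$, and $M_0=\la a_2,q-\pi a\ra$. Only $x^2$ remains. Here
$2b^2=b$, so modulo the subalgebra $\la a_0,a_2,q\ra$,
\[
2x^2\equiv2\al^2b^2+4ex\equiv(\al+4\pi+4\al\dl)x=\ep(4\al-1)x=0.\qedhere
\]
\end{proof}

Now let $A$ be a weak cover of $\sh{4B}$. By Lemma~\ref{lem-opp},
\[
s_2-s_2'=\tfrac12\ep(a_0+a_2)-\ep b-\tfrac12\al(c_0-c_1).
\]
So $c_0-c_1\in V+Rs$ by \eqref{eq-two}, and its coefficients lie in $\mm$ by (N2)
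and (N3). Equation \eqref{eq-one} becomes
\begin{equation}
\label{eq-4B}
(\tfrac12\ep^2-\dl\theta)x_2-(\ep^2-h)x=\tfrac12\al\ep D(c_0-c_1)\in\mm x+\mm x_2.
\end{equation}
The first coefficient specialises to $-\frac5{512}$. Hence $x_2=rx$ for some
$r\in R$, and $s_2,s_2'\in V+Rs$. Thus $A=V+Rs$ and $\bar A=\sh{4B}$. By (N3) and
Lemma~\ref{lem-rigid}, $c_0=c_1$; call this element $c$.

The equation $x_2=rx$ reads $\frac\al2(a_2-c)=r(s+\bt b-\mu a_0)$. Subtracting its
image under $\tau_1$ gives $r\mu=\frac\al2$, and so
\[
s=\mu(a_0+a_2-c)-\tfrac12\bt(a_1+a_3).
\]
The elements $a_0,\dotsc,a_3,c$ are independent. Comparison with the primed
equation therefore gives $\mu=\mu'=-\frac\bt2$, and $r=-\frac\al\bt$. Finally
\eqref{eq-4B} says that $r(\frac12\ep^2-\dl\theta)=\ep^2-h$, or
\[
\frac{\al^3}{2\bt}-3\al^2+2\al\bt=\al-3\al^2+2\al\bt.
\]
Thus $\bt=\frac12\al^2$.

\begin{theorem}
\label{thm-4B}
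Let $\bt=\frac12\al^2$. The algebra $(\mathrm{4B}_\al)$ with basis
$a_0,\dotsc,a_3,c$, in which each triple $a_i,a_{i+2},c$ multiplies as in
$(\mathrm{3C}_\al)$ and $s_{i,i+1}=\frac\bt2(c-\Sigma)$, is dihedral, and is the
cover of $\sh{4B}$.
\end{theorem}
\begin{proof}
We have $x=s+\bt b+\frac\bt2a=\frac\bt2(c-a_2)\in M_\al$, and
\[
a\Sigma=(1+\bt+\tfrac12\al)a+\tfrac12\ep(a_2-c),\qquad c\Sigma=2\al c.
\]
Since $\ep=\al(1-\al)$, the element $q=\Sigma+(1-\al)c$ acts as $\pi=1+\al$. Now
$M^+=\la a_0,a_2,c\ra\oplus Rq$, and the first summand is $(\mathrm{3C}_\al)$.
\end{proof}

\section{The cover of $\sh{5A}$}
\label{sec-5A}

Here $s_2=s_2'$, so $\dl\theta x_2=hx$ by \eqref{eq-one}. It follows from
\eqref{eq-x} that $\dl\theta(\bt b_2-\mu_2a)-h(\bt b-\mu a)$ is fixed by $T$. Its
five coefficients are therefore equal:
\[
h(\mu,\mu)=-\dl\theta,\qquad \mu+\mu_2=-\tfrac12\bt.
\]
The pair $a_0,a_2$ likewise gives $h(\mu_2,\mu_2)=-\dl\theta$. Hence
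$\mu=\mu_2=-\frac\bt4$, and
\[
0=h+\dl\theta=\dl(5\al-8\bt-1).
\]
Moreover $x+x_2=0$, that is, $s+s_2=-\frac\bt2\Sigma$. Put $w=\frac12(s-s_2)$, and
let $\chi$ be the quadratic character modulo $5$.

\begin{theorem}
\label{thm-5A}
Let $\bt=\frac18(5\al-1)$. The algebra $(\mathrm{5A}_\al)$ with basis
$a_0,\dotsc,a_4,w$ and
\[
s_{ij}=\chi(i-j)w-\tfrac\bt4\Sigma\quad(i\ne j),\qquad
a_iw=\dl w+\tfrac{\bt\dl}4\sum_j\chi(j-i)a_j,\qquad
w^2=\tfrac{\bt\dl(1-\dl)}{16}\Sigma
\]
is dihedral, and is the cover of $\sh{5A}$.
\end{theorem}
\begin{proof}
The element $q=\Sigma$ acts as $\pi=1+3\bt=5\dl$. Put
$d=b-b_2=\frac12\sum_j\chi(j)a_j$. Then $x=-x_2=w+\frac\bt2d$, while $ad=2x$ and
$aw=\dl x$. So $x\in M_\al$ and $z=\al d-2x=\dl d-2w\in M_0$, and
$a,\Sigma-\pi a,z,x$ is a basis of $M^+$. The definitions give
\[
4d^2=(1-\bt)\Sigma-(1-2\bt)a,\qquad 8dw=\bt\dl(5a-\Sigma).
\]
Hence $x^2\in\la a,\Sigma\ra\subseteq M_1+M_0$. The other two products are
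\begin{align*}
zx&=\ep dw+\tfrac12\bt\dl d^2-2w^2=\tfrac18\bt\dl(5\al-8\bt-1)a=0,\\
z^2&=\al zd=\al(\dl d^2-2dw)=\tfrac14\al\dl(\Sigma-\pi a)\in M_0.\qedhere
\end{align*}
\end{proof}

\section{The cover of $\sh{6A}$}
\label{sec-6A}

By Theorem~\ref{thm-eight}, $\bar A=\sh{6A}$. So by (N3) and Lemma~\ref{lem-rigid}
the $c_i$ are all equal, to $c$ say. This element is fixed by $T$, and
$x_3=\frac\al2(a_3-c)$. The sequences of even and of odd axes have period $3$. As in
\eqref{eq-3A} we obtain $h(\mu_2,\mu_2)=\dl\theta=h(\mu_2',\mu_2')$, and so $\mu_2=\mu_2'$.

Put $E=a_0+a_2+a_4$ and $E'=a_1+a_3+a_5$. Being fixed by $T$, the element $g$ of
Lemma~\ref{lem-two} must be $\frac12\dl\theta E$. So \eqref{eq-two} becomes
\begin{equation}
\label{eq-6s}
s_2-s_2'=\tfrac14\theta(E-E')+rs,\qquad\text{where $r=0$ if $\mu=\mu'$}.
\end{equation}
We substitute this into \eqref{eq-one}, using $DE=2x_2$ and $DE'=2x+x_3$:
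\begin{equation}
\label{eq-6x}
px+2\al x_2+\ep x_3=0,\qquad\text{where } p=2\ep-4(h+\ep\dl r)/\theta.
\end{equation}
Thus $p(\bt b-\mu a)+2\al(\bt b_2-\mu_2a)+\frac12\al\ep a_3$ is fixed by $T$.
Equating the coefficients of the odd axes, and then those of the even axes, gives
\begin{equation}
\label{eq-6mu}
p\bt=\al\ep,\qquad \bt^2+2\bt\mu_2+\ep\mu=0.
\end{equation}
The second equation and its primed version show that $\mu=\mu'$. So $r=0$ and
$h(\mu,\mu)=-\theta\ep^2/4\bt$. Multiply the second equation by $4(1-2\al)$, and
eliminate $\mu,\mu_2$ by means of the two known values of $h$:
\[
0=4(1-2\al)\bt^2+2\bt\dl\theta-\frac{\theta\ep^3}{4\bt}-\al h_0
=\frac{(\al^2-2\al\bt+4\bt^2)(4\bt-8\al\bt-\al^2)}{4\bt}.
\]
The first factor specialises to $\frac{13}{256}$, so $4\bt(1-2\al)=\al^2$.

Write $\kp=\ep/\al$, $\eta=\al+\bt$ and $\xi=\frac\al2+\bt$, so that
$\al(3-\kp)=2\eta$. The relation just found, with \eqref{eq-3A} for $\mu_2$ and
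\eqref{eq-6mu}, gives
\begin{equation}
\label{eq-6par}
1-\kp=\frac{2\bt}\al=\frac\al2+4\bt,\qquad
\lm_2=\frac{\kp\ep}4+\frac\bt2,\qquad \mu=-\frac{\bt\kp}2.
\end{equation}
These are the values in Table~\ref{tbl-covers}. Define $z$ by
$4s_2=\theta E-\ep z$. Then \eqref{eq-6s} and \eqref{eq-6x} give
\begin{equation}
\label{eq-6A}
s_2=\tfrac14(\theta E-\ep z),\qquad s_2'=\tfrac14(\theta E'-\ep z),\qquad
s=\tfrac12\bt(c+z-\Sigma).
\end{equation}

\begin{theorem}
\label{thm-6A}
Let $R$ be regular and $4\bt(1-2\al)=\al^2$. There is an algebra
$(\mathrm{6A}_\al)$ with basis $a_0,\dotsc,a_5,c,z$ in which \eqref{eq-6A} holds,
$cz=0$, each triple $a_i,a_{i+3},c$ multiplies as in $(\mathrm{3C}_\al)$, and each
$\la a_i,a_{i+2},a_{i+4},z\ra$ is $(\mathrm{3A}_{\al,\bt})$ with these three axes.
It is dihedral, and is the cover of $\sh{6A}$.
\end{theorem}

Regularity here is the condition in Table~\ref{tbl-covers}, because
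$2\ep(1-2\al)=\al(2-5\al)$ and $\theta(1-2\al)=\al(1-3\al)$.

\begin{proof}
We begin inside $(\mathrm{3A}_{\al,\bt})$, with axes $a_0,a_2,a_4$ and with $z$
defined by the first equation of \eqref{eq-6A}. By \eqref{eq-6par},
$x_2=\frac\ep4y$, where $y=E-z-\kp a_0$. Also $aE=\frac\ep2y+(1+2\lm_2)a$ and
$1+2\lm_2=\kp+\xi(3-\kp)$. From $ay=\al y$ we get
\[
az=-\xi y+\xi(3-\kp)a=\xi(z-E+3a),\qquad\text{and so}\qquad Ez=3\xi z.
\]
By \eqref{eq-q}, $\ep z+2\xi E$ acts as a scalar. Multiplying by $a$ shows that
this scalar is $2\xi(2\eta+\kp)$, and multiplying by $z$ then gives
$z^2=\xi(1+\frac2\al)z$. So two copies of $(\mathrm{3A}_{\al,\bt})$ can be glued
along $Rz$, and the algebra $M$ of the statement exists.

In $M$ we have $x=s+\bt b-\mu a=-\frac\bt2(y+a_3-c)\in M_\al$. Let
$\tilde y=E'-z-\kp a_3$ be the image of $y$ under $i\mapsto i+3$. From
$a\tilde y=2(x+\lm a)+(1-\kp)aa_3-az$ and the definition of the products with $c$, we find
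\begin{equation}
\label{eq-6y}
\begin{aligned}
a_0y&=\al y, & a_0\tilde y&=\tfrac\al2y-\eta a_0, &
cy&=\tfrac\al2(y-\tilde y)+\eta c,\\
a_3\tilde y&=\al\tilde y,\quad & a_3y&=\tfrac\al2\tilde y-\eta a_3,\quad &
c\tilde y&=\tfrac\al2(\tilde y-y)+\eta c,
\end{aligned}
\end{equation}
the second row by symmetry. Next consider
\[
q=2\xi(\Sigma+\kp c)+\theta z=2\xi\bigl(y+\tilde y+\kp(a_0+a_3+c)\bigr)+3\al z.
\]
It acts as $\pi=2\xi(3\al+\kp)$. Indeed, the second expression gives
$aq=2\xi(2\eta+\kp+\ep)a=\pi a$. The first gives $cq=\pi c$, and
$zq=2\xi(6\xi+\frac\theta2+\frac\theta\al)z$, which is $\pi z$ by \eqref{eq-6par}.

The map $\ad(a)$ sends $M^+=\la a_0,a_3,c,y,\tilde y,z\ra$ onto
$\la a,y,a_3-c\ra$, where it has eigenvalues $1,\al,\al$. So $M^+$ is the direct
sum of this image and $M_0$. The fusion rules are now identities between rational
functions of $\al$, and it suffices to check them over $\QQ(\al)$, where
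$\xi\ne0$. Put $H=\la a_0,a_3,c\ra$. Then
\[
M^+=H+\la a,q\ra+\la a,y,z\ra=H+\la a,q\ra+\la a,y,\tilde y\ra,
\]
and each summand is invariant under $\ad(a)$. The fusion rules hold within
$\la a,y,z\ra\subseteq(\mathrm{3A}_{\al,\bt})$, so by the first decomposition only
products with a factor in $H$ need attention. They also hold within
$H=(\mathrm{3C}_\al)$, so by the second we may take the other factor in
$\la a,y,\tilde y\ra$. Apart from $a$, the relevant eigenvectors are
\[
e=a_3+c-\al a,\quad u=2\tilde y-y+2\eta a\quad\text{in }M_0,\qquad
d=a_3-c,\quad y\quad\text{in }M_\al.
\]
By \eqref{eq-6y}, the four products lie where they should:
\begin{align*}
eu&=\tfrac32\al u+\eta e, & ey&=\tfrac12\al(1-2\al)y-\eta d,\\
du&=\tfrac32\al y+\eta(1+2\al)d, & dy&=\tfrac12\al u-\eta e-2\al\eta a.\qedhere
\end{align*}
\end{proof}

\section{Forms and quotients}
\label{sec-form}

Parts 1 and 2 of Theorem~\ref{thm-main} are now proved. Part 4 follows from
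Lemma~\ref{lem-order}; on $M$ itself, $\rho$ moves the axes by two steps and has
order $n$ or $\frac n2$ as $n$ is odd or even. Two lemmas give part 3.

\begin{lemma}
\label{lem-form}
Each of the five algebras $M$ is Frobenius, with $(a_i,u)=\lm^{a_i}(u)$.
\end{lemma}
\begin{proof}
There is a $G$-invariant linear form $\phi$ with $\phi(a_i)=1$ which vanishes on
$M_\al+M_\bt$. For $n\le5$, where $M=V\oplus Rs$ and $M_\al=Rx$, take
$\phi(s)=\mu-\bt$. For $n=6$, take $\phi(c)=1$ and $\phi(z)=3-\kp$. Put
$(u,v)=\phi(uv)$, so that $(a_i,u)=\lm^{a_i}(u)$. We must show that every $\ad(u)$
is self-adjoint, and we may do so over the field of rational functions in the
parameters.

The product of two eigenvectors of $a$ with different eigenvalues lies in
$M_\al+M_\bt$. So the eigenspaces are orthogonal, and each $\ad(a_i)$ is
self-adjoint. So is the scalar $\ad(q)$, and this settles $\sh{3A}$ and $\sh{4A}$.

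For $\sh{4B}$ and $\sh{6A}$ we have $M=V+\la c,q\ra$. The two eigenspaces of the
isometry $i\mapsto i+\frac n2$ are orthogonal. The map $\ad(c)$ acts as $\al$ on
the $-1$-eigenspace, and projects the $1$-eigenspace onto $\la c\ra$ with kernel
orthogonal to $c$. So it is self-adjoint.

For $\sh{5A}$ we have $M=V+\la w\ra$, and the only equation left is
$(wa_i,w)=(a_i,w^2)$. Neither side depends on $i$, and both sum over $i$ to
$\pi\phi(w^2)$.
\end{proof}

\begin{lemma}
\label{lem-quot}
Over a field of characteristic $0$, every proper ideal of $M$ lies in the radical
of the form. The radical is a proper ideal, and is nonzero exactly in the cases of
Table~\ref{tbl-covers}.
\end{lemma}
\begin{proof}
The radical is an ideal as the form associates, and it does not contain $a$. The
$a_ia_j$ span $M$, so an ideal not inside the radical has an element $u$ with
$\lm^{a_i}(u)\ne0$ for some $i$. It then contains $a_i$, the $T$-orbit of $a_i$,
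and every $a_j$ with $(a_i,a_j)\ne0$. Since $\lm_1\ne0$ for $n=4$ and $\lm_3\ne0$
for $n=6$, it is all of $M$.

To find the radical, adjoin the $n$th roots of unity. Then $M$ is the direct sum
of its fixed space $M^G$ and the lines spanned by $v_\zeta=\sum_i\zeta^ia_i$, for
$\zeta^n=1\ne\zeta$. These are the eigenspaces of $i\mapsto i+1$, so the radical
decomposes accordingly. The vector $v_\zeta$ is orthogonal to $M^G$, and lies in
the radical exactly when $L(\zeta)=\sum_i\lm_i\zeta^i$ is zero.

Suppose that no $L(\zeta)$ is zero, and that $u\ne0$ lies in the radical. Then
$u\in M^G$, and $Du=au\in M^G\cap M_\al$. The bases of $M_\al$ found above show
that this intersection is zero, unless $n=3$ and $\mu=-\frac\bt2$, in which case it
contains $x$. By \eqref{eq-3A} the exception is $\bt=3\al-1$. Otherwise $Du=0$. But
the kernel of $D$ on $M^G$ is $\la q\ra$: for $n\le5$ we have $\dim M^G=2$ and
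$Ds\ne0$, and for $n=6$ we have $\dim M^G=3$ with $Ds,Dc$ independent. So $q$ lies
in the radical, and $\pi=(a,q)=0$.

Conversely, in these two cases $x$ or $q$ is a common eigenvector of all the
$a_i$, with eigenvalue $\al$ or $0$. It is then orthogonal to every $a_ia_j$, and lies in
the radical. It remains to list the values of $L(\zeta)$ and $\pi$.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|l|l}
 & L(\zeta) & \pi\\ \hline
\sh{3A} & 1-\lm_1 & \frac{\al(3\al^2+3\al\bt-\bt-1)}{4(1-2\al)}\\
\sh{4A} & 1,\quad 1-2\bt & \frac18(2\bt-1)\\
\sh{4B} & 1-\frac\al2,\quad (1+\al)(1-\frac\al2) & 1+\al\\
\sh{5A} & 1-\frac34\bt & 5\dl\\
\sh{6A} & 1-2\bt,\quad \frac{(4-7\al)(1-\al)}{4(1-2\al)},\quad
\frac{(4-7\al)(1-2\bt)}{4(1-2\al)} &
\frac{\al(2-3\al)(2+\al-12\al^2)}{4(1-2\al)^2}
\end{array}
\]
For $\sh{4B}$, $1-\frac\al2=\dl/\al$ is nonzero. For $\sh{6A}$, $\bt=\frac12$ means
$\al=-2\pm\sqrt6$. The admissible zeros, together with $\bt=3\al-1$ for $\sh{3A}$, are
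thus the entries in the last column of Table~\ref{tbl-covers}.
\end{proof}

\end{document}
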